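\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\numberwithin{equation}{section}

\title[Delsarte hypersurfaces - Lefschetz properties]
{The Strong Lefschetz Property for Klein and Delsarte hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobian algebra of every smooth complex hypersurface is conjectured to have the
Strong Lefschetz Property. We prove this, in every degree and every dimension, for the
smooth hypersurfaces whose equation has as many monomials as variables, and in particular
for the Klein hypersurfaces. It follows that the property holds for the general smooth
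hypersurface of degree $d+1$ with a prescribed abelian group of symmetries of order prime
to $d$. The proof degenerates the algebra, as a module with redundant generators, to a
direct sum of monomial complete intersections. Finally, we disprove a conjecture of
Di Gennaro, Ilardi and Vall\`es on the ideals failing the Weak Lefschetz Property that are
attached to an odd number of lines.
\end{abstract}

\maketitle

\section{Introduction}

The partial derivatives of a form $F$ defining a smooth hypersurface generate an artinian
complete intersection ideal. The quotient $A_F$ is the \textit{Jacobian algebra} of $F$.
For the Fermat hypersurface this ideal is monomial, and by Stanley's theorem \cite{St} all
the powers of a general linear form act on $A_F$ with maximal rank. One says that $A_F$
has the \textit{Strong Lefschetz Property} (briefly SLP). Asking this only for the first
power gives the \textit{Weak Lefschetz Property} (briefly WLP). Semicontinuity extends the
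result to a general $F$, but gives no information on a prescribed equation such as Klein's,
$$x_1^dx_2+x_2^dx_3+\cdots+x_{n-1}^dx_n+x_n^dx_1 .$$

Symmetric examples of this kind are natural test cases. The failure of the Lefschetz
properties corresponds to Laplace equations \cite{MMO} and to special singular
hypersurfaces \cite{DIV}, and for other artinian ideals a cyclic symmetry is a known cause
of failure \cite{MM}. Nevertheless all complete intersections in characteristic zero are
expected to have the Lefschetz properties, a problem that goes back to \cite{RRR}. For
Jacobian algebras the question was raised by Ilardi \cite{I}, and the SLP is stated as a
conjecture in \cite{DI}.

Little is known. The WLP holds for complete intersections in three variables \cite{HMNW},
and for those generated in one degree $d\le5$ in four variables \cite{BMMN1}. In any number
of variables, with generators of degree $d$, it holds up to degree about $3d/2$
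\cite{BMMN2}. The SLP of $A_F$ is known for instance for plane quartics \cite{DGI} and for
cubic threefolds \cite{BFP}. The closest results to ours concern complete intersections
close to the monomial ones: some ideals generated by binomial products of linear forms
\cite{JMMW}, and the complete intersections whose Macaulay dual generator is a binomial
\cite{DM,Sh}.

A smooth form of degree at least $3$ in $n$ variables has at least $n$ monomials. If it has
exactly $n$, we call it a \textit{Delsarte form}. Our main result (Theorem \ref{main}) is
that \textit{the Jacobian algebra of every smooth Delsarte form has the SLP}. As far as we
know, this is new for the Klein hypersurfaces outside small cases. It falls short of the
conjecture for all Jacobian algebras, which remains open.

The paper is organized as follows. Section \ref{s1} recalls the definitions and two
classical facts. Section \ref{s2} gives a criterion for the SLP, and Section \ref{s3}
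applies it to Jacobian algebras. Section \ref{s4} is about ideals that fail the WLP.

We now describe these sections more precisely. The usual way to prove the SLP by
degeneration is to pass to an initial ideal \cite{Wi,JMMW}, or to filter the algebra by
simpler modules with the same middle degree \cite{HW}. Theorem \ref{crit} is a variant of
these methods. We present the algebra as a module with redundant generators, and we shift
the weight of each generator independently. The limit is no longer an algebra, and this
extra freedom is what we use for the Klein hypersurfaces (Proposition \ref{loop}).
Corollary \ref{sym} then treats hypersurfaces with abelian symmetries.

In the last section we consider $2m+1$ lines in the plane. Conjecture 1 of \cite{DIV}
predicts that the product of their equations is essentially the only form that can be added
to their $(2m+1)$-th powers to make the WLP fail. Theorem \ref{false} shows that this is
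false for every $m\ge2$. For $m$ even it is false for every choice of lines with no three
concurrent.

\section{Notations}

\noindent We work over $\C$, and $R=\C[x_1,\ldots,x_n]$ has the standard grading.\\
The vector space spanned by a set $E$ is $\langle E\rangle$.\\
A form is called smooth if its partial derivatives have no common zero in $\p^{n-1}$.\\
A \textit{weight} is a vector $w\in\mathbb R^n$. We put
$w(x_1^{e_1}\cdots x_n^{e_n})=\sum e_iw_i$.\\
Given a quotient $A$ of $R$ and two monomials $p,q$ of the same degree, $p\sim q$ means
that $p=\lambda q$ in $A$ for some $\lambda\in\C^*$.\\
In a vector of integers, $1^k$ stands for $k$ consecutive entries equal to $1$.

\section{Lefschetz properties}\label{s1}

Let $A=R/I=\bigoplus_{j=0}^sA_j$ be a graded artinian algebra, with $A_s\ne0$.

\begin{defi}
The algebra $A$ has the SLP if there is a linear form $L$ such that
$\times L^k:A_j\to A_{j+k}$ has maximal rank for all $j$ and $k$. It fails the WLP in
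degree $j$ if $\times L:A_j\to A_{j+1}$ has maximal rank for no linear form $L$.
\end{defi}

If $A$ is Gorenstein, then $\dim A_j=\dim A_{s-j}$, and the SLP amounts to the surjectivity
of
$$\times L^{s-2j}:A_j\longrightarrow A_{s-j},\qquad 0\le j\le s/2 .$$
If $F$ is a smooth form of degree $d+1$, then $A_F$ is Gorenstein and $s=n(d-1)$.
We use the two following results.

\begin{prop}[\cite{St,RRR}]\label{stanley}
Let $c_1,\ldots,c_n\ge1$, $C=R/(x_1^{c_1},\ldots,x_n^{c_n})$ and $\sigma=\sum(c_i-1)$. Then
$\times(x_1+\cdots+x_n)^{\sigma-2j}:C_j\to C_{\sigma-j}$ is bijective for all
$j\le\sigma/2$.
\end{prop}

\begin{prop}[{\cite[Theorem 3.10]{HW}}]\label{tensor}
The tensor product of two graded artinian Gorenstein algebras with the SLP has the SLP.
\end{prop}

\section{Lefschetz properties and redundant generators}\label{s2}

\begin{thm}\label{crit}
Let $A=R/I$ be a graded artinian Gorenstein algebra of socle degree $s$ and let $w$ be a
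weight. Let $(g_\mu)$ be a finite family of monomials, not necessarily distinct, one of
which is $1$. To each $g_\mu$ attach a real number $\gamma_\mu$, its \emph{shift}, and
integers $c_{\mu1},\ldots,c_{\mu n}\ge0$, its \emph{sides}. Assume the following.
\begin{enumerate}
\item For every $\mu$ we have $2\deg g_\mu+\sum_i(c_{\mu i}-1)=s$.
\item For every $\mu$ and $i$, either $x_i^{c_{\mu i}}g_\mu=0$ in $A$, or there are an
index $\nu$ and a monomial $q$ such that $x_i^{c_{\mu i}}g_\mu\sim qg_\nu$ and such that
the \emph{gap}
$$\varepsilon_{\mu i}=w(x_i^{c_{\mu i}}g_\mu)-w(qg_\nu)+\gamma_\nu-\gamma_\mu$$
is positive.
\end{enumerate}
Then $A$ has the SLP. One can take $L_t=\sum t^{w_i}x_i$ with $t>0$ small enough.
\end{thm}

\begin{proof}
Let $E$ be the graded free $R$-module with basis $(e_\mu)$, where
$\deg e_\mu=\deg g_\mu$. For $t>0$ define a graded $\C$-linear map $\pi_t:E\to A$ by
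$$\pi_t(qe_\mu)=t^{\,w(qg_\mu)-\gamma_\mu}\,qg_\mu\qquad(q\text{ a monomial}).$$
It is surjective because one of the $g_\mu$ is $1$. It satisfies
$\pi_t(x_ie)=t^{w_i}x_i\pi_t(e)$. Hence its kernel is a submodule of $E$, and
$\pi_t(Le)=L_t\pi_t(e)$ for $L=x_1+\cdots+x_n$.

If $x_i^{c_{\mu i}}g_\mu=0$ in $A$, put $f_{\mu i}(t)=x_i^{c_{\mu i}}e_\mu$. Otherwise
write $x_i^{c_{\mu i}}g_\mu=\lambda qg_\nu$ as in (2), and put
$$f_{\mu i}(t)=x_i^{c_{\mu i}}e_\mu-\lambda\,t^{\varepsilon_{\mu i}}\,qe_\nu .$$
These elements are homogeneous and lie in $\ker\pi_t$. Since the gaps are positive, they
extend continuously to $t=0$, with $f_{\mu i}(0)=x_i^{c_{\mu i}}e_\mu$. The quotient of $E$
by the $f_{\mu i}(0)$ is
$$B=\bigoplus_\mu\bigl(R/(x_1^{c_{\mu1}},\ldots,x_n^{c_{\mu n}})\bigr)(-\deg g_\mu).$$
A summand is zero if one of its sides is zero. By (1), every other summand is a monomial
complete intersection of socle degree $s-2\deg g_\mu$, shifted by $\deg g_\mu$. So
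$\times L^{s-2j}:B_j\to B_{s-j}$ is surjective for $0\le j\le s/2$, by Proposition
\ref{stanley}. Equivalently, the linear map
$$E_j\oplus\bigoplus_{\mu,i}R_{s-j-\deg f_{\mu i}}\longrightarrow E_{s-j},\qquad
(e,(h_{\mu i}))\longmapsto L^{s-2j}e+\sum h_{\mu i}f_{\mu i}(t),$$
is surjective for $t=0$. It depends continuously on $t$, so it stays surjective for small
$t>0$. Applying $\pi_t$ we obtain $L_t^{s-2j}A_j=A_{s-j}$.
\end{proof}

\section{Classes of Jacobian algebras having the SLP}\label{s3}

In this section $d\ge2$ and $a=d-1$.

\begin{thm}\label{main}
Let $F\in R$ be a smooth form of degree $d+1$ that is a sum of $n$ monomials, with
arbitrary nonzero coefficients. Then $A_F$ has the SLP.
\end{thm}

We first treat the two indecomposable types of such forms. Let $n\ge2$ and
$$F=\sum_{i=1}^nx_i^dx_{i+1}.$$
We call $F$ a \textit{chain} if $x_{n+1}$ means $x_n$. We call it a \textit{loop} if the
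indices are read modulo $n$; this is the Klein form. In both cases
\begin{equation}\label{move}
x_i^d\sim x_{i+1}^ax_{i+2}
\end{equation}
in $A_F$ for $1\le i\le n-1$, because of the generator $\partial F/\partial x_{i+1}$. For a
loop this also holds for $i=n$. By \textit{move $i$} we mean replacing a factor $x_i^d$ of
a monomial with $x_{i+1}^ax_{i+2}$.

We choose the weight $w$ such that
$$w(x_i^dx_{i+1})=-i,\qquad 1\le i\le n .$$
This is possible because the matrix of the system is strictly diagonally dominant.
Multiplying both sides of \eqref{move} by $x_{i+1}$ shows that
\begin{itemize}
\item for $i<n$, move $i$ lowers the weight by $1$;
\item for a loop, move $n$ raises the weight by $n-1$.
\end{itemize}
Finally we put $m=\lfloor n/2\rfloor$, $u_0=v_0=1$ and
$$u_j=(x_1x_3\cdots x_{2j-1})^a,\qquad v_j=(x_2x_4\cdots x_{2j})^a,\qquad 1\le j\le m .$$

\subsection{Chains}

The decomposition used here corresponds to the known monomial basis of the Jacobian algebra
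of a chain \cite{K}.

\begin{prop}\label{chain}
The Jacobian algebra of a chain has the SLP.
\end{prop}

\begin{proof}
The generator $\partial F/\partial x_1$ gives $x_1^ax_2=0$. By \eqref{move} we have
$x_i^dx_{i+1}\sim x_{i+1}^dx_{i+2}$ for $i<n$, so $x_n^{d+1}=0$. The moves
$2,4,\ldots,2k-2$ transform $x_1^ax_2v_{k-1}$ into $x_{2k}u_k$. Hence
\begin{equation}\label{ch}
x_{2k}u_k=0,\qquad 1\le k\le m .
\end{equation}

We apply Theorem \ref{crit} to $u_0,\ldots,u_m$, with shifts
$0<\gamma_0<\cdots<\gamma_m<1$. The sides of $u_j$ are
$$\begin{array}{ll}
(1^{2j},d-1,d,\ldots,d,d+1)&\text{if }2j+1<n,\\
(1^{n-1},d)&\text{if }2j+1=n,\\
(1^n)&\text{if }2j=n.
\end{array}$$
In each case the sum in condition (1) is $2ja+(n-2j)a=na$. Let us check condition (2) for
$u_j$ and $x_i$.
\begin{itemize}
\item If $i<2j$ is odd, apply move $i$ to $x_iu_j$ and view the result as a multiple of
$u_0$. The gap is $1+\gamma_0-\gamma_j$.
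\item If $i\le2j$ is even, then $x_iu_j=0$ by \eqref{ch}.
\item If $i=2j+1<n$, then $x_i^au_j=u_{j+1}$. The gap is $\gamma_{j+1}-\gamma_j$.
\item If $2j+1<i<n$, then $x_i^du_j\sim x_{i+1}^ax_{i+2}u_j$. The gap is $1$.
\item If $i=n>2j+1$, then $x_n^{d+1}u_j=0$.
\item If $i=n=2j+1$, then $x_n^du_j\sim x_{2j}^du_j=0$ by \eqref{move} and \eqref{ch}.
\end{itemize}
All the gaps are positive.
\end{proof}

\subsection{Klein hypersurfaces}

\begin{rem}
For a loop, the product of the left sides of \eqref{move} equals the product of the right
sides. So no term order makes all the pure powers $x_i^d$ leading terms of the partial
derivatives. In the proof below, large shifts compensate for move $n$.
\end{rem}

\begin{lem}\label{rel}
In the Jacobian algebra of a loop the following relations hold.
\begin{enumerate}
\item[(a)] For $1\le k\le j\le m$,
$$x_{2k-1}u_j\sim x_{2j+1}\frac{v_j}{v_{k-1}}\,u_{k-1},$$
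and the weight of the left side exceeds that of the right side by $j-k+1$.
\item[(b)] For $1\le k\le m$,
$$x_{2k}u_k\sim x_n^dv_{k-1},$$
and the weight of the left side exceeds that of the right side by $n-k$.
\item[(c)] $x_1x_n^d=0$ and $x_n^{2d}=0$.
\item[(d)] $x_n^{2d-1}v_{m-1}=0$ if $n$ is even, and $x_n^dv_m=0$ if $n$ is odd.
\end{enumerate}
In particular a loop is smooth.
\end{lem}

\begin{proof}
For (a), apply the moves $2k-1,2k+1,\ldots,2j-1$ to the left side. All these indices are
less than $n$.

For (b), apply the moves $n,2,4,\ldots,2k-2$ to the right side. The weight goes up by
$(n-1)-(k-1)$.

For a loop the exact form of \eqref{move} is $x_i^d=-d\,x_{i+1}^ax_{i+2}$. Thus
$x_i^dx_{i+1}=-d\,x_{i+1}^dx_{i+2}$ for all $i$. Since $(-d)^n\ne1$, all the monomials
$x_i^dx_{i+1}$ vanish. So $x_1x_n^d=0$ and $x_n^{2d}\sim x_n^dx_1^ax_2=0$, which is (c).
By cyclic symmetry every variable is nilpotent, so $F$ is smooth.

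If $n=2m$, then $x_n^{2d-1}v_{m-1}\sim x_n^du_m=0$ by (b) and (c). If $n=2m+1$, the moves
$n,2,4,\ldots,2m$ transform $x_n^dv_m$ into $x_1u_mx_n^a$. The moves $1,3,\ldots,2m-1$
transform this back into $x_n^dv_m$. We have made $n$ moves, so
$x_n^dv_m=(-d)^nx_n^dv_m$. This proves (d).
\end{proof}

\begin{prop}\label{loop}
The Jacobian algebra of a loop has the SLP.
\end{prop}

\begin{proof}
Put $m'=\lfloor(n-1)/2\rfloor$ and choose real numbers
\begin{equation}\label{order}
0<\alpha_m<\beta_0<\beta_1<\cdots<\beta_{m'}<\alpha_{m-1}<\cdots<\alpha_1<\rho<1 .
\end{equation}
When $m=1$, the part $\alpha_{m-1}<\cdots<\alpha_1$ is absent. We apply Theorem \ref{crit}
to the following family.
$$\begin{array}{lll}
\text{monomial}&\text{shift}\quad&\text{sides}\\ \hline
r=x_1&\rho&(d-2,d,\ldots,d)\\
v_j,\ j\ge0,\ 2j+2<n\quad&\beta_j&(1^{2j+1},d-1,d,\ldots,d,2d)\\
v_{m-1},\ n\text{ even}&\beta_{m-1}&(1^{n-1},2d-1)\\
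v_m,\ n\text{ odd}&\beta_m&(1^{n-1},d)\\
u_j,\ 1\le j<m&j+\alpha_j&(2,1^{2j-1},d-1,d,\ldots,d)\\
u_m,\ n\text{ even}&m+\alpha_m\quad&(1^n)\\
u_m,\ n\text{ odd}&m+\alpha_m&(1^{n-1},d)
\end{array}$$
It contains $v_0=1$. For $d=2$ the monomials $r$ and $u_1$ coincide, but they are distinct
members of the family.

Condition (1) holds, because the sums for the seven rows are
$$\begin{gathered}
2+(a-2)+(n-1)a,\qquad 2ja+(a-1)+(n-2j-3)a+(2a+1),\\
(n-2)a+2a,\qquad (n-1)a+a,\\
2ja+1+(a-1)+(n-2j-1)a,\qquad na,\qquad (n-1)a+a,
\end{gathered}$$
and all are equal to $na$.

Let us check condition (2). If $i<n$ and the $i$-th side of a member $g$ is displayed as
$d$, we use $x_i^dg\sim x_{i+1}^ax_{i+2}\,g$, with gap $1$. We now list all the other
cases. The letters refer to Lemma \ref{rel}.

\smallskip\noindent\textit{The monomial $r$.}
\begin{itemize}
\item For $i=1$ we have $x_1^{d-2}r=u_1$. The gap is $1+\alpha_1-\rho$.
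\item For $i=n$ we have $x_n^dr=0$ by (c).
\end{itemize}

\noindent\textit{The monomial $v_j$, for $0\le j\le m'$.}
\begin{itemize}
\item For $i=1$ we view $x_1v_j$ as a multiple of $r$. The gap is $\rho-\beta_j$.
\item For $i=2k$ with $1\le k\le j$, we have $i<n$. We apply move $i$ to $x_iv_j$ and view
the result as a multiple of $v_0$. The gap is $1+\beta_0-\beta_j$.
\item For $i=2k+1<n$ with $1\le k\le j$, we have $k\le m-1$. By (a),
$x_1u_k\sim x_{2k+1}v_k$ with weight difference $k$. Hence
$x_iv_j\sim x_1(v_j/v_k)\,u_k$. The gap is
$-k+(k+\alpha_k)-\beta_j=\alpha_k-\beta_j$.
\item For $i=2j+2<n$ we have $x_i^av_j=v_{j+1}$. The gap is $\beta_{j+1}-\beta_j$.
\item For $i=n$ the required monomial vanishes, by (c) if $2j+2<n$ and by (d) otherwise.
\end{itemize}

\noindent\textit{The monomial $u_j$, for $1\le j\le m$.}
\begin{itemize}
\item For $i=1$ and $j<m$, (a) gives $x_1^2u_j\sim x_{2j+1}v_j\,r$. The gap is
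$j+\rho-(j+\alpha_j)=\rho-\alpha_j$.
\item For $i=1$ and $j=m$, (a) gives $x_1u_m\sim x_{2m+1}v_m$, which we view as a multiple
of $v_0$. The gap is $\beta_0-\alpha_m$.
\item For $i=2k-1$ with $2\le k\le j$, (a) writes $x_iu_j$ as a multiple of $u_{k-1}$. The
gap is
$$(j-k+1)+(k-1+\alpha_{k-1})-(j+\alpha_j)=\alpha_{k-1}-\alpha_j .$$
\item For $i=2k$ with $1\le k\le j$, (b) gives $x_iu_j\sim x_n^dv_{k-1}(u_j/u_k)$, which we
view as a multiple of $v_0$. The gap is $(n-k-j)+\beta_0-\alpha_j$. If $j<m$, then
$n-k-j\ge2$. If $j=m$, then $n-k-j\ge0$ and $\beta_0>\alpha_m$.
\item For $i=2j+1$ and $j<m$ we have $x_i^au_j=u_{j+1}$. The gap is
$1+\alpha_{j+1}-\alpha_j$.
\item For $i=n>2j$ we have $x_n^du_j=0$ by (c).
\end{itemize}
By \eqref{order} all the gaps are positive.
\end{proof}

\subsection{Delsarte forms and hypersurfaces with symmetries}

The reduction to chains and loops is the homogeneous case of a classification by Kreuzer
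and Skarke \cite{KS}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{main}]
The $i$-th coordinate point is not singular, so $F$ contains a monomial
$x_i^dx_{\kappa(i)}$. As $d\ge2$, these $n$ monomials are distinct, hence they are all the
monomials of $F$. The matrix of exponents is invertible, so we can rescale the variables to
make all the coefficients equal to $1$.

Suppose that $\kappa(i)=\kappa(j)=k$ with $i,j,k$ distinct. On the line where all the
coordinates except $x_i$ and $x_j$ vanish, the only nonzero partial derivative is
$\partial F/\partial x_k=x_i^d+x_j^d$. It has a zero on this line, which contradicts
smoothness.

So each index has at most one preimage under $\kappa$ other than itself. Therefore $F$ is a
sum, in disjoint sets of variables, of chains, loops and powers $x_i^{d+1}$. The algebra
$A_F$ is the tensor product of their Jacobian algebras. We conclude by Propositions
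\ref{chain}, \ref{loop} and \ref{tensor}.
\end{proof}

A linear system of symmetric hypersurfaces need not contain a Fermat hypersurface, so
Stanley's theorem may say nothing about its general member. Under a coprimality assumption
it does contain a sum of Klein forms. Reductions of this kind are studied in \cite{Z}.

\begin{coro}\label{sym}
Let $G\subset\mathrm{GL}_n(\C)$ be a finite abelian group of order prime to $d$, let $\psi$
be a character of $G$, and let $V_\psi$ be the space of forms of degree $d+1$ on which $G$
acts by $\psi$. If $V_\psi$ contains a smooth form, then $A_F$ has the SLP for general
$F\in V_\psi$.
\end{coro}

\begin{proof}
We diagonalize $G$ and write characters additively. Let $n_\chi$ be the number of variables
of character $\chi$, and let $F\in V_\psi$ be smooth. Set to zero all the variables of
character different from $\chi$. Then $\partial F/\partial x_j$ vanishes identically unless
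$x_j$ has character $\psi-d\chi$. The remaining derivatives have no common zero in
$\p^{n_\chi-1}$, so $n_{\psi-d\chi}\ge n_\chi$.

The map $\chi\mapsto\psi-d\chi$ is a bijection, so all these inequalities are equalities.
Hence there is a permutation $\kappa$ such that $F_0=\sum x_i^dx_{\kappa(i)}$ lies in
$V_\psi$. This form is a sum of loops and pure powers in disjoint variables. It is smooth
by Lemma \ref{rel}, and $A_{F_0}$ has the SLP by Theorem \ref{main}. The smooth forms whose
Jacobian algebra has the SLP make up a Zariski open set, and the result follows.
\end{proof}

\section{Ideals failing the WLP and line arrangements}\label{s4}

In this section $R=\C[x,y,z]$ and $d=2m+1$. Let $l_1,\ldots,l_d$ define distinct non
concurrent lines, and put
$$h=l_1\cdots l_d,\qquad V=\langle l_1^d,\ldots,l_d^d,h\rangle .$$
Vall\`es \cite{V} showed, by polarity on the rational normal curve, that the ideal generated
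by $V$ fails the WLP in degree $d-1$. For $d=3$ this is Togliatti's example
$(x^3,y^3,z^3,xyz)$. Conjecture 1 of \cite{DIV} contains the following converse.

\begin{conj}[Di Gennaro, Ilardi, Vall\`es]\label{c1}
If $f\in R_d$ and the ideal $(l_1^d,\ldots,l_d^d,f)$ fails the WLP in degree $d-1$, then
$f\in V$.
\end{conj}

We identify a linear form with its vector of coefficients. The cross product $L\times l_j$
then represents the point $L=l_j=0$. Let $\tilde f$ be the symmetric multilinear form
associated with $f\in R_d$, and put
$$\Lambda_f(L)=\tilde f(L\times l_1,\ldots,L\times l_d),\qquad
K=\{f\in R_d\mid\Lambda_f=0\}.$$
The function $\Lambda_f$ is a form of degree $d$ in the coefficients of $L$.

\begin{lem}\label{K}
We have $V\subset K$. If $f\in K\setminus V$, then $(l_1^d,\ldots,l_d^d,f)$ fails the WLP
in degree $d-1$.
\end{lem}

\begin{proof}
For a linear form $M$ we have $\Lambda_{M^d}(L)=\prod_j\det(L,l_j,M)$, so $l_j^d\in K$. The
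number $d!\,\Lambda_h(L)$ is the permanent of the matrix $(\det(L,l_j,l_i))_{i,j}$. This
matrix is skew-symmetric of odd size, so its permanent is zero and $h\in K$.

Let $f\in K\setminus V$ and $A=R/(l_1^d,\ldots,l_d^d,f)$. The $d$-th powers of at most
$d+1$ pairwise non proportional linear forms are independent. Hence
$$\dim A_d=\binom{d+2}2-(d+1)=\dim A_{d-1}.$$
For general $L$, the linear functional $g\mapsto\Lambda_g(L)$ on $R_d$ is nonzero. It
vanishes on $LR_{d-1}$, because all the points $L\times l_j$ lie on $L=0$. It also vanishes
on the generators of the ideal. So $\times L:A_{d-1}\to A_d$ is not surjective.
\end{proof}

\begin{thm}\label{false}
Conjecture \ref{c1} is false for every $m\ge2$. More precisely, $K\ne V$ in each of the
following cases:
\begin{enumerate}
\item $m$ is even and no three of the lines are concurrent;
\item $m\ge2$ and $l_j=x+\zeta^jy+\zeta^{-j}z$, where $\zeta$ is a primitive $d$-th root of
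unity.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A form of degree $d$ in $L$ is a linear function of $L^d$. So there is a bilinear form
$\Phi$ on $R_d$ with $\Phi(L^d,f)=\Lambda_f(L)$, and its kernel is $K$. It is a Young
flattening of $h$ in the sense of \cite{LO}. Since
$\Phi(L^d,M^d)=\prod_j\det(L,l_j,M)$ and $d$ is odd, $\Phi$ is skew-symmetric. Therefore
$\dim K$ has the parity of $\dim R_d=(2m+3)(m+1)$, which is odd.

On the other hand $\dim V=d+1$ is even. Indeed, suppose that $h=\sum\lambda_jl_j^d$. The
restrictions of $l_2,\ldots,l_d$ to $l_1=0$ are pairwise non proportional, so
$\lambda_2=\cdots=\lambda_d=0$, which is absurd. Hence $K\neq V$.

(2) The points dual to the $l_j$ lie on a smooth conic, so no three lines are concurrent.
Let $D$ be the dihedral group generated by $\mathrm{diag}(1,\zeta,\zeta^{-1})$ and the
exchange of $y$ and $z$. It permutes the $l_j$. Its invariants of degree $d$ form the space
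$$U=\langle x^{d-2k}(yz)^k\ (0\le k\le m),\ y^d+z^d\rangle,$$
of dimension $m+2$. For $g\in D$ we have
$(L\circ g)\times(l\circ g)=\det(g)\,g^{-1}(L\times l)$. As $d$ is odd, this gives
$$\Lambda_f(L\circ g)=\det(g)\,\Lambda_f(L)\qquad\text{for }f\in U .$$
Write $L=b_1x+b_2y+b_3z$. The only forms of degree $d$ in $L$ with this transformation rule
are the multiples of $b_2^d-b_3^d$. Thus $\dim(K\cap U)\ge m+1\ge3$. Averaging over $D$
shows that $V\cap U=\langle\sum_jl_j^d,h\rangle$, which has dimension at most $2$. Hence
$K\ne V$.

In both cases Lemma \ref{K} provides the counterexample.
\end{proof}

\begin{rem}
We do not know whether $K=V$ for general lines when $m\ge3$ is odd.
\end{rem}

\end{document}
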